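# Persistence exponent for random walks in heavy-tailed random scenery

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider simple random walk on $\mathbb Z$ in an i.i.d. scenery attracted to a strictly $\beta$-stable law, $0<\beta<2$. We prove that the accumulated scenery stays non-positive up to time $n$ with probability $n^{-\theta+o(1)}$. The exponent $\theta$ depends only on the limit law and equals the persistence exponent of the Kesten–Spitzer process. For Gaussian scenery $\theta=1/4$, a value explained either by the relation $\theta=1-H$ or by the Sparre Andersen theorem. We show that neither explanation extends to heavy tails. For $1<\beta<2$ one has $\theta=1-H$ if the limit law has no negative jumps, and $\theta>1-H$ otherwise. For symmetric sceneries $\theta$ is a non-constant function of $\beta$, and $\theta<1/4$ when $\beta$ is small.

## 1. Introduction and main results

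### 1.1. Introduction

A process $Z$ has persistence exponent $\theta$ if
$$\mathbb P\Big[\max_{k=1,\dots,n}Z_k\le 0\Big]=n^{-\theta+o(1)};$$
see the survey [3]. For a process with stationary increments and scaling index $H$, the usual prediction is $\theta=1-H$. Molchan [12] proved this for fractional Brownian motion, for which sharp asymptotics are now known [8, 13].

Aurzada and Guillotin-Plantard [1] proved $\theta=1-H$ for sums of non-negatively correlated Gaussian sequences and for random walks in Gaussian scenery. The continuous-time analogue of the latter result is in [5]. The thesis of [1] is that time-reversibility and scaling determine the exponent, and that Gaussianity is only a technical aid. Some hypothesis is needed, since iterated Brownian motion has $H=1/4$ and exponent $1/2$ [4]. Random walks in random scenery (RWRS), however, retain the positive correlations used in [1] for every scenery law, so they are the natural test case.

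Aurzada, Guillotin-Plantard and Pène [2] removed Gaussianity from the upper bound $O(n^{H-1})$, and obtained lower bounds under integrability conditions. To our knowledge, for sceneries with a heavy lower tail it has remained open whether this bound has the right exponent, and whether an exponent exists at all.

For simple random walk in a finite-variance scenery, two heuristics predict the value $1/4$.

* Majumdar [11] uses the relation $\theta=1-H$, with $H=3/4$.
* Redner [14] compares the problem with an ordinary random walk whose steps are the roughly $\sqrt n$ scenery values seen by time $n$.

For $\beta$-stable scenery the two heuristics disagree. The first gives $\frac12-\frac1{2\beta}$. The second gives $\rho/2$, where $\rho$ is the positivity parameter of the stable law. By the Sparre Andersen theorem, this would be $1/4$ for every symmetric scenery.

We show that the exponent exists and is universal, determine exactly when the first formula holds, and disprove the second. We do not obtain a closed formula in general, and we treat only simple random walk on $\mathbb Z$.

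The results are stated in Sections 1.2–1.4. Section 2 collects the tools. Sections 3, 4 and 5 prove Theorems 1, 2 and 3.

### 1.2. Existence and universality

Let $S$ be simple symmetric random walk on $\mathbb Z$, and let $(\xi_x)_{x\in\mathbb Z}$ be i.i.d. and independent of $S$. Put
$$Z_0=0,\qquad Z_n=\sum_{i=0}^{n-1}\xi_{S_i}.$$
Summing over $1\le i\le n$, as in [1], gives a process with the same law. We assume throughout that
$$n^{-1/\beta}(\xi_1+\dots+\xi_n)\Longrightarrow U(1),\qquad 0<\beta<2,$$
where $U$ is a two-sided strictly $\beta$-stable Lévy process with $\rho:=\mathbb P[U(1)>0]\in(0,1)$. If $\beta=1$, we also assume that $\xi_0$ is symmetric.

It follows that $x^\beta\,\mathbb P[\pm\xi_0>x]\to c_\pm$, and that $\mathbb E\xi_0=0$ if $\beta>1$. The case $c_-=0$ is the case where $U$ has no negative jumps. It forces $\beta>1$ and $\rho=1-1/\beta$.

Kesten and Spitzer [9] proved that, in the locally uniform topology,
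$$\big(n^{-H}Z_{\lfloor nt\rfloor}\big)_{t\ge0}\Longrightarrow\Big(\Delta_t=\int_{\mathbb R}\ell_t(x)\,dU(x)\Big)_{t\ge0},\qquad H=\frac12+\frac1{2\beta}.\tag{1}$$
Here $\ell$ is the local time of a Brownian motion $B$ independent of $U$. The process $\Delta$ is continuous and $H$-self-similar, and has stationary increments.

**Theorem 1.** *There is a number $\theta=\theta(\beta,\rho)\in(0,\frac12]$ such that*
$$\mathbb P\Big[\sup_{t\le T}\Delta_t\le1\Big]=T^{-\theta+o(1)}$$
*and, for every scenery as above and every $a\ge0$,*
$$\mathbb P\Big[\max_{k=1,\dots,n}Z_k\le a\Big]=n^{-\theta+o(1)}.$$

No rate of convergence to the stable law is assumed.

### 1.3. The relation $\theta=1-H$

The relation is meaningful when $H<1$, that is, when $\beta>1$.

**Theorem 2.** *Let $1<\beta<2$. If $c_-=0$, then $\theta=1-H=\rho/2$. If $c_->0$, then $\theta>1-H$.*

For a symmetric scenery with $1<\beta<2$, the process $Z$ is time-reversible in the sense of [1]. Its expected maximum has order $n^H$, its scaling limit is continuous, and its increments are associated given the walk. Nevertheless, its persistence probability is polynomially smaller than $n^{H-1}$. The reason is that, at every scale, a fixed fraction of the growth of the running extremum takes place at exceptional scenery values of that scale.

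### 1.4. Symmetric sceneries

**Theorem 3.** *There are $c,\beta_0>0$ such that $\theta(\beta,\frac12)\le\frac14-c\beta$ for all $\beta\le\beta_0$.*

Theorem 2 gives $\liminf_{\beta\uparrow2}\theta(\beta,\frac12)\ge\frac14$. Hence $\beta\mapsto\theta(\beta,\frac12)$ is not constant. In particular, there is no Sparre Andersen theorem for RWRS, even at the level of exponents.

## 2. Preliminary estimates

Put $\chi=2H=1+1/\beta$ and $p_a(n)=\mathbb P[\max_{1\le k\le n}Z_k\le a]$. For a fixed scenery $\eta$, let $P_x^\eta$ be the law of $(S,Z)$ with $S_0=x$. The constants $c,C$ may change from line to line.

### 2.1. Association

Harris's inequality [7] says that two decreasing functions of independent variables are positively correlated. We use it in two ways. Given $S$, all increments of $Z$ are increasing functions of $\xi$. Also, the $P_x^\xi$-probability of an event that bounds such increments from above is a decreasing function of $\xi$.

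Fix $\delta>0$ with $\mathbb P[\xi_0\le-\delta]>0$, and set
$$G_a=\Big\{\xi_{S_0}\le-\delta,\ \max_{1\le k\le n}(Z_{k+1}-Z_1)\le a\Big\}.$$
Harris's inequality and stationarity of the increments give
$$\mathbb P[G_a]\ge c\,p_a(n).\tag{2}$$
Thus $p_{a-\delta}(n)\ge c\,p_a(n)$, and therefore $p_0\le p_a\le C_a\,p_0$ for $a\ge0$. This argument is taken from [1].

### 2.2. The walk in a fixed scenery

For an integer interval $I$, let $\|\eta\|_I$ be the maximum of $|\sum_{x\in J}\eta_x|$ over subintervals $J\subset I$. Truncation at $\lambda|I|^{1/\beta}$ and Kolmogorov's inequality give
$$\mathbb P\big[\|\xi\|_I>\lambda|I|^{1/\beta}\big]\le C\lambda^{-\beta}.\tag{3}$$

**Lemma 4.** *Let $|I|\le r$ and $\lambda\ge1$.*

*(a) If $x\in I$ and $\sigma$ is the exit time from $I$, then*
$$P_x^\eta\big[\max_{k\le\sigma}|Z_k|>\lambda r\|\eta\|_I\big]\le Ce^{-c\lambda}.$$

*(b) Suppose that $\eta$ is supported in $I$, that $\sum_x\eta_x\le-w<0$, and that $\|\eta\|_I\le Aw$. Then for every $x$,*
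$$P_x^\eta\big[\sup_kZ_k>\lambda rw\big]\le C_Ae^{-c_A\lambda}.$$

*Proof.* For finitely supported $\eta$, put $W(x)=\sum_{y\le x}\eta_y$ and choose $F$ with $F(x+1)-F(x)=W(x)$. Then
$$Z_k=2F(S_k)-2F(S_0)+\mathcal M_k,\qquad \mathcal M_k=-\sum_{i<k}\big(W(S_i)+W(S_i-1)\big)(S_{i+1}-S_i).$$

For (a), apply this to $\eta\mathbf 1_I$. We have $\sigma\le\lambda r^2$ except with probability $Ce^{-c\lambda}$. Azuma's inequality for $S$ and $\mathcal M$ up to that time gives the claim.

For (b), subtract from $\eta$ its average on $I$, which is at most $-w/r$. For the resulting scenery, $F$ has oscillation at most $2Awr$, and the increments of $\mathcal M$ are bounded by $4Aw\mathbf 1_{\{S_i\in I\}}$. With $O_k=\#\{i<k:S_i\in I\}$, we obtain
$$Z_k\le4Awr+\mathcal M_k-wO_k/r.$$
By Hoeffding's lemma, $\exp\big((\mathcal M_k-wO_k/r)/(8A^2wr)\big)$ is a supermartingale. The maximal inequality finishes the proof. ∎

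### 2.3. Space and time

Let $\sigma_R=\min\{k:|S_k|\ge R\}$ and $N_k(x)=\#\{i<k:S_i=x\}$. We use the standard bounds
$$\mathbb P\big[\sigma_R\notin[R^2/\lambda,\lambda R^2]\big]+\mathbb P\big[\max_xN_{\sigma_R}(x)>\lambda R\big]\le Ce^{-c\lambda},\tag{4}$$
and their Brownian counterparts. From (3) and Lemma 4(a),
$$\mathbb P\big[\max_{k\le\sigma_R}|Z_k|>\lambda R^\chi\big]\le C\lambda^{-\beta}.\tag{5}$$

Define
$$q(y,R)=\mathbb P\big[\max_{k\le\sigma_R}Z_k\le y\big],\qquad Q(L)=\mathbb P\big[\sup_{t\le L^2}\Delta_t\le1\big].$$
By (1), (4) and the portmanteau theorem, for $y,L>0$ and $\lambda\ge1$,
$$\begin{aligned}
\limsup_{r\to\infty}q(yr^\chi,Lr)&\le Q(y^{-1/\chi}L/\lambda)+Ce^{-c\lambda^2},\\
\liminf_{r\to\infty}q(2r^\chi,Lr/\lambda)&\ge Q(L)-Ce^{-c\lambda^2}.
\end{aligned}\tag{6}$$

### 2.4. The expected maximum

Let $M_n=\max_{0\le k\le n}Z_k$, and write $x^-=\max(-x,0)$. The use of $\mathbb EM_n$ to estimate persistence probabilities is taken from [2].

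**Lemma 5.** *If $\beta>1$, then $cn^H\le\mathbb EM_n\le Cn^H$ and*
$$\mathbb E\Big(\max_{1\le k\le n}Z_k\Big)^-=\mathbb EM_n-\mathbb EM_{n-1}.$$

*Proof.* The lower bound follows from (1) and Fatou's lemma. For the upper bound, split according to the smallest $j\ge0$ with $\sigma_{2^j\sqrt n}\ge n$, and use (4), (5) and Hölder's inequality. Finally, $\max_{1\le k\le n}Z_k$ has positive part $M_n$ and mean $\mathbb E\xi_0+\mathbb EM_{n-1}=\mathbb EM_{n-1}$. ∎

## 3. Proof of Theorem 1

Set
$$\vartheta=\liminf_{L\to\infty}\frac{-\log Q(L)}{\log L}.$$
By scaling, $\vartheta$ depends only on $(\beta,\rho)$. We prove Theorem 1 with $\theta=\vartheta/2$.

We compare $Z$ with $\Delta$ on long blocks of scales, in the spirit of the Gaussian continuity theorem of Dembo and Mukherjee [6]. The additional difficulty here is that one large scenery value can influence many blocks.

### 3.1. Proof of the upper bound

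We show that
$$q(0,R)\le R^{-\min(\vartheta,1)+o(1)}.\tag{7}$$
Fix $\gamma\in(0,1)$ and $\varepsilon\in(0,\frac1{10}]$. In this subsection $r,s,L$ are powers of two and $L$ is large. Constants do not depend on $L$ unless indicated.

**Step 1: control of the scenery.** Let $\mathcal G_r=\sigma(\xi_x:|x|<r)$ and $w(r)=\|\xi\|_{(-r,r)}$. For a constant $A$, put
$$\Upsilon(r)=\max\big(Ar,w(r)^\beta\big)^\gamma,$$
and call $r$ *calm* if $w(r)^\beta\le2Ar$.

Let $w'(r)$ be the sum of the norms of $\xi$ on the two intervals forming $\{r\le|x|<2r\}$. It is independent of $\mathcal G_r$, and $w(2r)\le w(r)+w'(r)$. By (3), $\mathbb E\,w'(r)^{\beta\gamma}\le Cr^\gamma$.

If $r$ is not calm, then
$$\Upsilon(2r)/\Upsilon(r)\le\big(1+w'(r)/(2Ar)^{1/\beta}\big)^{\beta\gamma}.$$
Hence we can fix $A$ so large that
$$\mathbb E[\Upsilon(2r)\mid\mathcal G_r]\le\begin{cases}2^{\varepsilon\gamma}\,\Upsilon(r)&\text{if $r$ is not calm,}\\ C_1\Upsilon(r)&\text{if $r$ is calm.}\end{cases}\tag{8}$$
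By Jensen's inequality, the same $A$ works for every smaller $\gamma$.

**Step 2: forgetting the inner scenery.** Put
$$\pi(r,R)=\sum_{x=\pm r}P_x^\xi\Big[\max_{k\le\sigma_R}Z_k\le L^{2\varepsilon}r^\chi\Big].$$
We claim that for calm $r\ge r_0(L)$ and $1\le s\le L$,
$$\mathbb E[\pi(r,sr)\mid\mathcal G_r]\le C\,Q(sL^{-3\varepsilon}/4)+L^{-1}.\tag{9}$$
This is trivial for $s=1$, so let $s\ge2$.

Obtain $\xi'$ from $\xi$ by resampling the values in $(-r,r)$. The variable $U(1)$ is unbounded below. So, for a suitable $A'$ and all large $r$, the event
$$\sum_{|x|<r}\xi'_x\le-\big(1+(2A)^{1/\beta}\big)r^{1/\beta},\qquad \|\xi'\|_{(-r,r)}\le A'r^{1/\beta}$$
has probability at least $c$.

On this event Lemma 4(b) applies to $\xi'-\xi$. Thus, except with probability $C\exp(-cL^{2\varepsilon})$ over the walk, changing $\xi$ to $\xi'$ raises $Z$ by at most $L^{2\varepsilon}r^\chi$ at all times. Averaging over $\xi'$ and using translation invariance gives
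$$\mathbb E[\pi(r,sr)\mid\mathcal G_r]\le C\,q\big(2L^{2\varepsilon}r^\chi,(s-1)r\big)+C\exp(-cL^{2\varepsilon}).$$
Now (9) follows from (6) with $\lambda=L^\varepsilon$.

**Step 3: a product bound.** Define radii $t_i$ and factors $\pi_i$ as follows, starting from $t_0=r_0(L)$.

* If $t_i$ is calm, put $t_{i+1}=Lt_i$ and $\pi_i=\pi(t_i,Lt_i)+L^{-1}$.
* Otherwise, put $t_{i+1}=2t_i$ and $\pi_i=1$.

For large $R$, let $\iota$ be the first index with $t_\iota>R/L$. Then $t_\iota\le R$. We claim that
$$P_0^\xi\big[\max_{k\le\sigma_R}Z_k\le0\big]\le2\prod_{i<\iota}\pi_i.\tag{10}$$

Fix $\xi$, and let $a_1<a_2<\cdots$ be the calm radii among $t_0,\dots,t_{\iota-1}$. Put $x_j=|Z_{\sigma_{a_j}}|/a_j^\chi$. By Lemma 4(a), $x_{j+1}\le x_j/L+\Lambda_j$, where $\Lambda_j$ has uniformly exponential tails given the walk up to $\sigma_{a_j}$.

Let $E_j$ be the event that $Z\le0$ on $[\sigma_{a_j},\sigma_{La_j}]$, and let $\phi(x)=1+(x/L^\varepsilon)^{2/\varepsilon}$. Condition on the walk up to $\sigma_{a_j}$. The probability of $E_j$ is then at most
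$$\pi(a_j,La_j)+\mathbf 1_{\{x_j>L^{2\varepsilon}\}}\le\pi(a_j,La_j)+L^{-2}\phi(x_j),$$
and the mean of $\phi(x_{j+1})-1$ is at most $CL^{-2}\phi(x_j)$. So the conditional mean of $\phi(x_{j+1})\mathbf 1_{E_j}$ is at most $\big(\pi(a_j,La_j)+L^{-1}\big)\phi(x_j)$. Since $E_0^\xi\phi(x_1)\le2$, iteration proves (10).

**Step 4: averaging.** Suppose now that $\gamma<\min(\vartheta,1)$. Then $Q(u)\le Cu^{-\gamma}$ for all $u>0$. For calm $r$,
$$\Upsilon(Lr)\le C(\log L)^2\Big((Lr)^\gamma+\sum_{s<L}w'(sr)^{\beta\gamma}\Big).$$
Moreover $\pi(r,Lr)\le\pi(r,sr)$, and $w'(sr)$ is independent of $\mathcal G_{sr}$. By (9),
$$\begin{aligned}
\mathbb E\big[(\pi(r,Lr)+L^{-1})\Upsilon(Lr)\mid\mathcal G_r\big]
&\le C(\log L)^2\sum_{s\le L}(sr)^\gamma\big(L^{3\varepsilon}s^{-\gamma}+L^{-1}\big)\\
&\le L^{4\varepsilon}\,\Upsilon(r).
\end{aligned}$$
Together with (8), this shows that $t_i^{-4\varepsilon}\Upsilon(t_i)\prod_{j<i}\pi_j$ is a supermartingale for $(\mathcal G_{t_i})$. Stop it at the bounded stopping time $\iota$ and use (10). This gives $q(0,R)\le C_LR^{-\gamma+4\varepsilon}$, which proves (7).

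### 3.2. Proof of the lower bound

Assume that $\vartheta<\infty$; this is verified in Section 3.3. Fix $\varepsilon\in(0,\frac1{10}]$, and choose a large $L$ with $Q(L)\ge L^{-\vartheta-\varepsilon}$. Put
$$\lambda=L^\varepsilon,\qquad L'=L^{1-4\varepsilon},\qquad R=R(r)=\lfloor Lr/\lambda\rfloor.$$
By (6), $q(2r^\chi,R)\ge Q(L)/2$ for large $r$.

Consider walks with $\sigma_R\ge R^2/\lambda$ and $\max_xN_{\sigma_R}(x)\le\lambda R$. For these,
$$V:=\sum_xN_{\sigma_R}(x)^\beta\ge\frac{R^{1+\beta}}{2\lambda^2}.$$
For $\beta\ge1$ this is Hölder's inequality. For $\beta<1$ it follows from $N^\beta\ge N(\lambda R)^{\beta-1}$. In particular $V^{1/\beta}\ge2(L'r)^\chi$ and $\max_xN_{\sigma_R}(x)^\beta/V\to0$.

We have $\log\mathbb Ee^{it\xi_0}\sim\log\mathbb Ee^{itU(1)}$ as $t\to0$. Hence, conditionally on such a walk, $Z_{\sigma_R}/V^{1/\beta}$ converges in law to $U(1)$, uniformly in the walk. By Harris's inequality given $S$, the bound (4) and reflection symmetry, the event
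$$\mathcal B_r=\Big\{\max_{k\le\sigma_R}Z_k\le2r^\chi,\ \ S_{\sigma_R}=R,\ \ Z_{\sigma_R}\le-2(L'r)^\chi\Big\}$$
has probability at least $cQ(L)$ for large $r$, with $c$ independent of $L$.

Let $r_j=r_0L'^{\,j}$, and concatenate shifted copies of $\mathcal B_{r_0},\dots,\mathcal B_{r_{J-1}}$. Each copy starts at a deterministic site, and its final drop compensates for the rise allowed in the next copy. For fixed $\xi$, the strong Markov property expresses the probability of the concatenation as a product of $J$ decreasing functions of $\xi$. Harris's inequality gives
$$q(2r_0^\chi,r_0L'^{\,J})\ge(cQ(L))^J\tag{11}$$
for all large $r_0$ and all $J$.

We use (11) in two ways.

* Let $r_0\to\infty$ and apply the first line of (6), with $J$ in place of $\lambda$. As $\varepsilon$ is arbitrary, we get $Q(u)=u^{-\vartheta+o(1)}$.
* Keep $r_0$ fixed, and use (2) and (4). This gives $p_a(n)\ge n^{-\vartheta/2+o(1)}$ for every $a\ge0$.

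Similarly, (7) gives $p_a(n)\le n^{-\min(\vartheta,1)/2+o(1)}$. It remains to show that $0<\vartheta\le1$.

### 3.3. Proof that $0<\vartheta\le1$

**Upper bound when $c_-=0$.** Here $\beta>1$. Since $\vartheta$ depends only on $U$, we may take a centred Pareto scenery, which is bounded below. Lemma 5 then gives $cn^H\le\sum_{k\le n}p_0(k)$. By (7), $\min(\vartheta,1)\le2(1-H)<1$. Thus
$$\vartheta\le2(1-H)\qquad\text{if }c_-=0.\tag{12}$$

**Upper bound when $c_->0$.** Let $K$ be a large constant, $R=Lr$ and $h=KR^{1/\beta}$.

First replace $\xi_0$ by $-h$, and write $Z_k=-hN_k(0)+Z'_k$. For $1\le2^j\le2R$, put $b_j=h2^{-j/\beta}$. The variable $N_{\sigma_{2^j}}(0)$ is geometric with mean $2^j$, and (5) also holds for $Z'$. Hence the inequalities
$$N_{\sigma_{2^j}}(0)\ge b_j^{-1/2}2^j,\qquad \max_{k\le\sigma_{2^{j+1}}}|Z'_k|\le b_j^{1/2}2^{j\chi}$$
hold for all these $j$, except with probability $\sum_j\big(b_j^{-1/2}+Cb_j^{-\beta/2}\big)\le1/8$. They imply that $Z_k\le0$ for $k\le\sigma_{2R}$.

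Next, replace $\xi_x$ by $-h$ instead, where $1\le x\le r$. With probability at least $3/8$, the walk hits $x$ before $-r$ and $Z\le Kr^\chi$ until then. So $\max_{k\le\sigma_R}Z_k\le Kr^\chi$ with probability at least $1/4$. By monotonicity in $\xi_x$ and Bonferroni's inequality,
$$q(Kr^\chi,Lr)\ge\tfrac14\,r\,\mathbb P[\xi_0\le-h]-\big(r\,\mathbb P[\xi_0\le-h]\big)^2\ge c/L$$
for large $L$ and large integers $r$. Now (6) gives $\vartheta\le1$.

**Positivity.** By scaling, $\lim_{L\to\infty}Q(L)$ is the probability that $\Delta\le0$ on some initial time interval. This probability is at most $\mathbb P[\Delta_1\le0]=1-\rho$. It therefore vanishes, by Blumenthal's law for $(B,U(\cdot),U(-\,\cdot))$.

In Section 3.1, take $\varepsilon=1/10$ and choose $A$ for $\gamma=1/2$. By (9), we can fix $L$ so that $\mathbb E[\pi_i\mid\mathcal G_{t_i}]\le1/100$ at calm steps. At these steps $\pi_i\le3$. Also, for $\gamma\le1/4$, Jensen's inequality gives
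$$\mathbb E\big[(\Upsilon(t_{i+1})/\Upsilon(t_i))^2\mid\mathcal G_{t_i}\big]\le C_L^{\,\gamma}.$$
By Cauchy–Schwarz and (8), $t_i^{-\varepsilon\gamma}\Upsilon(t_i)\prod_{j<i}\pi_j$ is a supermartingale when $\gamma$ is small. So (10) shows that $q(0,R)$ decays polynomially. By Section 3.2, this forces $\vartheta>0$. Theorem 1 is proved. ∎

## 4. Proof of Theorem 2

### 4.1. The flux through a site

Let $1<\beta<2$. Let $\zeta\ge1$ be an independent geometric time with mean $n$, and define
$$\mu(x)=E_x^\xi\Big(\max_{1\le k\le\zeta}Z_k\Big)^-,\qquad \mu(I)=\sum_{x\in I}\mu(x).$$
Lemma 5 and summation by parts give
$$\mathbb E\mu(x)=n^{-1}\,\mathbb EM_\zeta\le Cn^{H-1}.\tag{13}$$
On $G_0\cap\{\zeta\le n+1\}$, the maximum in the definition of $\mu(x)$ equals $\xi_x$. Since $\mathbb P[\zeta\le n+1]\ge1/2$,
$$P_x^\xi[G_0]\le\frac{2\mu(x)}{\max(\delta,|\xi_x|)}.\tag{14}$$
With (2), this recovers the bound $p_0(n)\le Cn^{H-1}$ of [2]. In view of (12), the case $c_-=0$ is settled.

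From now on let $c_->0$. We gain a power of $n$ by a counting argument modelled on the classical dimension bound for porous sets.

### 4.2. Sinks

Let $\kappa$ be a small negative power of two, to be fixed in Section 4.3. For large $j$, put
$$r=2^j,\qquad m=\kappa r,\qquad h_j=K(\kappa2^j)^{1/\beta}.$$
Write $\xi^y$ for the scenery with $\xi_y$ replaced by $0$. Call $y$ a *sink of level $j$* if
$$-h_{j+1}\le\xi_y<-h_j,\qquad \sum_{1\le2^i\le m}\|\xi^y\|_{[y-2^i,y+2^i]}\le K_0m^{1/\beta}.\tag{15}$$

The constants $K_0$ and $K$ do not depend on $\kappa$. Since $\beta>1$, (3) allows us to choose $K_0$ so that the second condition has probability at least $1/2$. The first condition is independent of the second and has probability asymptotic to $c_-K^{-\beta}/(2m)$. For $K$ large, Bonferroni's inequality gives the following:

> (∗) A block of $3m$ sites has a sink of level $j$ in its middle third with probability at least $c_0$, where $c_0>0$ does not depend on $\kappa$ or $j$.

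Consider an excursion of the walk from a sink $y$, stopped if it reaches distance $m$. Let $\Theta$ be the largest absolute partial sum of $\xi^y$ along it. The excursion reaches distance $2^i$ with probability $2^{-i}$. So Lemma 4(a) and (15) give $E_y^\xi\Theta\le CK_0m^{1/\beta}$. We also take $K$ so large that
$$E_y^\xi\Theta\le h_j/16.\tag{16}$$

Let $A$ be the constant in (8) for $\gamma=3/4$ and $\varepsilon=1/20$. For a dyadic interval $I$ of length $r=2^j$, let $3I$ and $5I$ be its concentric enlargements. Call $I$ *good* if it contains a sink of level $j$ and $\|\xi\|_{5I}^\beta\le8Ar$.

**Lemma 6.** *There is $c_1=c_1(\kappa)>0$ with the following property. If $I$ is good, $|I|=2^j\le\sqrt n$, and $y\in I$ is a sink of level $j$, then $\mu(y)\ge c_1\mu(I)$.*

*Proof.* The scenery is fixed throughout. By Lemma 4(a), we can choose $Y=Cr^\chi\ge\|\xi\|_{5I}$ so that, from any starting point in $I$, the oscillation of $Z$ until the exit from $5I$ is at most $Y$ with probability at least $7/8$. Put
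$$u=\max_{x\in3I}P_x^\xi\big[\max_{k\le\zeta}Z_k\le Y\big].$$
We show that $\mu(I)\le Cr^{1/\beta}u$ and $\mu(y)\ge cr^{1/\beta}u$.

*Upper bound for $\mu(I)$.* Take a two-sided walk with $S_0$ distributed according to counting measure, which is reversible. Put $t=r^2/8$. For $k\le\zeta$, let $D_k=\max_{k\le i\le\zeta}Z_i$. For $k<\zeta$ we have
$$D_k-D_{k+1}=\Big(\max_{k<i\le\zeta}(Z_i-Z_k)\Big)^-.$$

Call $k\in[0,t)$ *counted* if $k<\zeta$, $S_k\in I$, and during $[k-t,k]$ the walk stays in $3I$ and $Z$ oscillates by at most $Y$. Given $S_k\in I$, this condition on the past has probability at least $3/4$ and is independent of the future. Also $\mathbb P[\zeta>t]\ge1/2$. Hence
$$\Sigma:=\sum_{k\text{ counted}}(D_k-D_{k+1})$$
has integral at least $t\mu(I)/4$.

Suppose $\Sigma>0$, and let $k$ be the last counted time with $D_k>D_{k+1}$. Then $D_k=Z_k$, so $D_0=\max_{0\le i\le k}Z_i$. It follows that $S_0\in3I$, that $D_0\le Y$, and that
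$$\Sigma\le D_0-D_k+|\xi_{S_k}|\le2Y.$$
Therefore $t\mu(I)/4\le2Y\cdot3r\cdot u$, which is the desired bound.

*Lower bound for $\mu(y)$.* Put $h=|\xi_y|$ and $N=\lceil6Y/h\rceil$, so that $N\le Cm$. The first $N$ excursions from $y$ all stay at distance less than $m$ with probability $(1-1/m)^N\ge c$.

Conditionally on this event, their values $\Theta_1,\dots,\Theta_N$ are i.i.d. with mean at most $h/8$, by (16). By the maximal ergodic inequality, with probability at least $3/4$ we have $\Theta_1+\dots+\Theta_l\le lh/2$ for all $l\le N$. In that case $Z_k\le-h/2$ for all $k\ge1$ during these excursions, and $Z\le-3Y$ at their end.

With probability at least $1/8$, the walk next reaches a point of $3I$ attaining $u$, while $Z$ rises by at most $Y$. If $\zeta$ has occurred by then, $\max_{1\le k\le\zeta}Z_k\le-h/2$. If not, the same inequality holds with conditional probability at least $u$, by lack of memory. So $\mu(y)\ge chu\ge cr^{1/\beta}u$. ∎

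### 4.3. Counting good intervals

Let $J=\lfloor\log_2\sqrt n\rfloor$ and $j_0=\lfloor\eta J\rfloor$, with $\eta>0$ small. For $0\le x<2^J$, let $g(x)$ be the number of good dyadic intervals containing $x$ whose level lies in $(j_0,J]$. We claim that, for suitable $\eta$ and $\kappa$,
$$\mathbb P[g(x)<\eta J]\le C\,2^{-J/2}.\tag{17}$$

Centre the definitions of Section 3.1 at $x$, and let $\mathcal N$ be the number of calm radii among $2^{j+2}$, $j_0<j\le J$. Each calm radius gives the norm condition at the corresponding level. By (8),
$$\mathbb E\big[C_1^{-\mathcal N}\,\Upsilon(2^{J+3})\big]\le C\,2^{J/20+j_0}.$$
Since $\Upsilon(2^{J+3})\ge2^{3J/4}$, we get $\mathbb P[\mathcal N\le2\eta J]\le C2^{-J/2}$ when $\eta$ is small.

At each level, consider the half of the dyadic interval that does not contain $x$. These halves are disjoint. By (∗), the events that the intervals contain no sink of their level are contained in independent events of probability at most $\nu=(1-c_0)^{\lfloor1/(6\kappa)\rfloor}$. At least $\eta J$ of them occur with probability at most $2^J\nu^{\eta J}$. This is at most $2^{-J}$ when $\kappa$ is small, which proves (17).

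Let $\mu_j$ be the restriction of $\mu$ to the sites with $\xi_x\ge-h_{j+1}$. A sink of level $j$ is counted by $\mu_j$ but not by $\mu_{j-1}$. So for a dyadic interval $I$ of level $j$ we always have $\mu_j(I)\ge\mu_{j-1}(I)$, and Lemma 6 gives
$$\mu_j(I)\ge(1+c_1)\,\mu_{j-1}(I)\qquad\text{if $I$ is good.}$$
Induction over the levels yields
$$\sum_{0\le x<2^J}(1+c_1)^{g(x)}\mu_{j_0}(x)\le\mu\big([0,2^J)\big).\tag{18}$$

Finally, write $\mathbb P[G_0]=2^{-J}\sum_{0\le x<2^J}\mathbb E\,P_x^\xi[G_0]$, and split the sites into three classes.

* For sites with $g(x)<\eta J$, use (17).
* For sites with $\xi_x<-h_{j_0+1}$, use (13) and (14).
* For the remaining sites, use (13), (14) and (18).

With (2), this gives
$$p_0(n)\le Cn^{-1/4}+Cn^{H-1}\Big(2^{-\eta J/\beta}+(1+c_1)^{-\eta J}\Big).$$
Since $1-H<1/4$, we conclude that $\theta>1-H$. ∎

## 5. Proof of Theorem 3

Let $\rho=1/2$ and $\beta\le1/6$. In this section, constants do not depend on $\beta$ unless indicated.

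Up to a constant factor, $\Delta=A^+-A^-$, where
$$A_t^\pm=\sum_i(e_i^\pm)^{-1/\beta}\,\ell_t(x_i^\pm)$$
and $(x_i^\pm,e_i^\pm)$ are two independent Poisson processes of unit intensity on $\mathbb R\times(0,\infty)$. We call their points positive and negative atoms.

Let $T_y$ be the hitting time of $y$ by $B$, and let $r(y)$ be the length of the range of $B$ at time $T_y$. Let $\tau_r$ be the first time the range has length $r$. The map $y\mapsto r(y)$ preserves Lebesgue measure and is one-to-one almost everywhere, so we may label sites by $r$. In these coordinates the atoms form unit Poisson processes on $(0,\infty)^2$, independent of $B$.

For $R=2^J$, put
$$\mathcal O_R=\{\Delta_t\le0\text{ for }\tau_1\le t\le\tau_R\},\qquad \ell_t^*=\sup_x\ell_t(x).$$
Given $B$, the decreasing event $\{A^+_{\tau_1}\le C_\beta\,\ell^*_{\tau_1}\}$ has probability at least $1/2$. The events $\{\ell^*_{\tau_1}>R^\varepsilon\}$ and $\{\tau_R<R^{2-\varepsilon}\}$ have superpolynomially small probability. Harris's inequality for Poisson processes [10], scaling and Theorem 1 therefore give
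$$2\theta\le\limsup_{R\to\infty}\frac{-\log\mathbb P[\mathcal O_R]}{\log R}.\tag{19}$$

### 5.1. Integrating out the positive atoms

For $u>0$, let $\varphi(u)$ be the probability that the points of a Poisson process on $(0,1)$ with intensity $u\beta x^{-1-\beta}dx$ have sum at most $1$. We claim that
$$-\log\varphi(u)\le C(u\beta)^{3/2}.\tag{20}$$

Put $m=u\beta$. Suppose first that $m$ is small. If the sum exceeds $1$, then either some point exceeds $1-\sqrt m$, or $\sum_{i\ne j}x_ix_j\ge\sqrt m$. Each of these events has probability at most $Cm^{3/2}$.

Now let $m$ be bounded below, and put $\epsilon=\min\big(1,(4m)^{-1/(1-\beta)}\big)$. The sum of the points below $\epsilon$ has mean at most $1/2$. Requiring that there be no larger point gives
$$\varphi(u)\ge\tfrac12\exp\big(-m\epsilon^{-\beta}\log(1/\epsilon)\big).$$
This proves (20).

For $0\le j<J$, define
$$f_j(y)=\sup_{\tau_{2^j}\le t\le\tau_{2^{j+1}}}\big(\ell_t(y)/A_t^-\big)^\beta,\qquad f=\max_{j<J}f_j.$$
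The event $\mathcal O_R$ occurs if no positive atom $(y,e)$ has $e\le f(y)$ and if, for each $j$, the positive atoms with $e>f_j(y)$ satisfy $\sum(f_j(y)/e)^{1/\beta}\le1$. These events are decreasing in the positive atoms. So Harris's inequality and (20) give
$$\mathbb P[\mathcal O_R]\ge\mathbb E\exp\Big(-\int f-C\beta^{3/2}\sum_{j<J}\Big(\int f_j\Big)^{3/2}\Big).\tag{21}$$

Let $e^*(r)$ be the smallest mark among the negative atoms with label at most $r$, and let $x(r)$ be the site of that atom. We call such atoms *records*. Put
$$\Xi_j=2^{j+1}e^*(2^j)\Big(\ell^*_{\tau_{2^{j+1}}}\big/\ell_{\tau_{2^j}}(x(2^j))\Big)^\beta.$$
Then $f_j\le2^{-j-1}\Xi_j$ and $\int f_j\le\Xi_j$.

Let $y$ be the site with label $r$. Let $(x,e_x)$ be the record current at $r$, and let $(z,e_z)$ be the next record. Then
$$f(y)\le\bar e(r):=\sup_{t\ge T_y}\ \min\Big\{e_x\Big(\frac{\ell_t(y)}{\ell_t(x)}\Big)^\beta,\ e_z\Big(\frac{\ell_t(y)}{\ell_t(z)}\Big)^\beta\Big\},$$
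where the second entry is $+\infty$ for $t\le T_z$. Thus (21) gives $\mathbb P[\mathcal O_R]\ge\mathbb Ee^{-\mathcal H}$, where $\mathcal H$ is a function of $B$ and the records with label at most $R$, and
$$\mathcal H\le\int_1^R\bar e(r)\,dr+\sum_{j<J}\Big(2^{-j}\Xi_j+C\beta^{3/2}\Xi_j^{3/2}\Big).\tag{22}$$
To define $\mathcal H$, restrict the supremum in $\bar e$ to $t\le\tau_R$ on the right side of (22).

### 5.2. Tilting the records

Put $v=re^*(r)$, and let $sr$ be the label of the current record. Under $\mathbb P$, the pair $(v,s)$ has density $e^{-v}$ on $(0,\infty)\times(0,1)$. The process $e^*$ jumps from $e$ to $e'<e$ at rate $de'$.

Define $\tilde{\mathbb P}$ as follows. The Brownian motion is unchanged and independent of the records. At $r=1$, the pair $(v,s)$ has density proportional to
$$\mathfrak m(v,s)=(vs)^{-1/2}e^{-2v}.$$
Afterwards, $e^*$ jumps from $e$ to $e'<e$ at rate $(e/e')^{1/2}de'$, so its total jump rate is $2e$.

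The density $\mathfrak m$ is stationary in the time $\log r$. Indeed, between jumps $\dot v=v$ and $\dot s=-s$, and
$$\partial_v(v\mathfrak m)-\partial_s(s\mathfrak m)=-2v\mathfrak m,\qquad \mathfrak m(v,1)=\int_v^\infty\!\!\int_0^1\mathfrak m(v',s)\,(v'/v)^{1/2}\,ds\,dv'.$$

The likelihood ratio on $[1,R]$ is
$$\frac{d\tilde{\mathbb P}}{d\mathbb P}=\mathcal D\,\Big(\frac{e^*(1)}{e^*(R)}\Big)^{1/2}\exp\Big(-\int_1^Re^*(r)\,dr\Big),$$
where the ratio $\mathcal D$ of the initial densities satisfies $\tilde{\mathbb E}|\log\mathcal D|<\infty$. By stationarity, $\tilde{\mathbb E}\log\big(e^*(1)/e^*(R)\big)=\log R$.

Under $\tilde{\mathbb P}$ the $\Xi_j$ are identically distributed, and $\tilde{\mathbb E}\,\Xi_0^{3/2}\le C$. To see this, note that after hitting the site with label $s$, the path must move a distance $(1-s)/2$ before time $\tau_1$. Hence, given $s$, the mean of $\ell_{\tau_1}(x(1))^{-1/2}$ is at most $C(1-s)^{-1/2}$. The moment bound follows by Cauchy–Schwarz.

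Now change measure in $\mathbb Ee^{-\mathcal H}$ and apply Jensen's inequality. With (19), (22) and scale invariance, we obtain
$$2\theta\le\frac12+\gamma_\beta+C\beta^{3/2},\qquad \gamma_\beta=\tilde{\mathbb E}\big[\bar e(1)-e^*(1)\big].\tag{23}$$

Take $x,y,z$ as above with $r=1$, and put
$$X=\sup_{T_y\le t\le T_z}\frac{\ell_t(y)}{\ell_t(x)},\qquad X_\infty=\sup_{t\ge T_y}\frac{\ell_t(y)}{\ell_t(x)}.$$
For any $t'>T_z$, the ratio $\ell_t(y)/\ell_t(z)$ is bounded on $[t',\infty)$. Since $e_z<e_x$, it follows that
$$\limsup_{\beta\to0}\frac{\bar e(1)-e_x}{\beta}\le e_x\log X.$$
These difference quotients are at most $2e_xX_\infty^{1/2}$, which we show below to be integrable. By Fatou's lemma,
$$\limsup_{\beta\to0}\gamma_\beta/\beta\le\Gamma:=\tilde{\mathbb E}[e_x\log X].\tag{24}$$
In view of (23), it remains to prove that $\Gamma<0$.

### 5.3. The sign of $\Gamma$

**Reduction to an interval.** Under $\tilde{\mathbb P}$, the label of $x$ has density $\frac12s^{-1/2}$ on $(0,1)$. Independently, the label $t>1$ of $z$ has $e_x$-weighted density
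$$\tilde{\mathbb E}\big[2v^2e^{-2v(t-1)}\big]=\tfrac38\,t^{-5/2}.$$
Rescaling so that $z$ has label $1$, we get
$$\Gamma=\frac3{16}\,\mathbb E\Phi(\tau_1),\qquad \Phi(T)=\iint_{T_x<T_y<T}r(x)^{-1/2}\,\log\sup_{T_y\le t\le T}\frac{\ell_t(y)}{\ell_t(x)}\,dx\,dy.$$

Start $B$ uniformly in $(0,1)$, and let $T$ be its exit time from this interval. Then $T=\tau_\varrho$, where $\varrho$ is uniform on $(0,1)$ and independent of $B-B_0$. Since $\mathbb E\Phi(\tau_r)=r^{3/2}\,\mathbb E\Phi(\tau_1)$, we have $\mathbb E\Phi(\tau_1)=\frac52\,\mathbb E\Phi(T)$.

By reflection we may take $x<y$, at the price of a factor $2$. Suppose the path starts at distance $d$ from $x$. The range at $T_x$ then has density $d/r^2$ for $r>d$. Integrating over starting points in $(0,x)$ and in $(x,y)$ gives
$$\int_0^1\mathbb E_b\big[r(x)^{-1/2};\,T_x<T_y\wedge T\big]\,db=\sqrt x+\sqrt{y-x}.$$
From now on, $X$ denotes the supremum up to time $T$, and $X=0$ if $y$ is not hit by then. The strong Markov property gives
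$$\Gamma=\frac{15}{16}\iint_{0<x<y<1}\big(\sqrt x+\sqrt{y-x}\big)\,\mathbb E_x[\log X;X>0]\,dx\,dy.\tag{25}$$

The same reduction applies with $X_\infty^{1/2}$ in place of $\log X$. Started from $x$, the local time at $y$, as a function of the local time at $x$, is a subordinator of mean rate $1$. The maximal inequality for its time averages gives $\mathbb P_x[X_\infty>c]\le1/c$. This proves the integrability used in (24).

**The law of $X$.** Watched in local time on $\{x,y\}$, the killed Brownian motion is a two-state Markov chain. Normalize its jump rate to $1$. The total rates of leaving $x$ and $y$, including killing, are then
$$a=\frac yx,\qquad b=\frac{1-x}{1-y}.$$

For $c>0$, let $\psi=\mathbb P_x[X>c]$. This is the probability that $c\,\ell(x)-\ell(y)$ becomes negative. Starting at $y$, this process descends by $h$ with probability $e^{-(b-\psi)h}$. Conditioning on the first jump gives
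$$\psi=\frac1{a+c(b-\psi)},\qquad\text{that is,}\qquad c=\frac{1-a\psi}{\psi(b-\psi)}.$$
The last expression is the upper quantile function of $X$, for $0<\psi<1/a$. Integrating its logarithm with $u=a\psi$ yields
$$\mathbb E_x[\log X;X>0]=\frac1a\int_0^1\big(2\log a-\log(ab-u)\big)\,du.$$

**Evaluation.** Substitute $x=sy$ in (25), and put $V=y+u(1-y)$. Then
$$4\Gamma=\mathbb E\big[-\log s+\log(1-y)-\log(1-sV)\big],$$
where $y,s,u$ are independent on $(0,1)$, with respective densities
$$\tfrac52y^{3/2},\qquad \tfrac32s\big(\sqrt s+\sqrt{1-s}\big),\qquad 1.$$
The power series of the logarithm gives
$$-\log(1-sV)\le sV+V^2\big(-\log(1-s)-s\big).$$
Put $\mathsf h=\frac{46}{15}-2\log2=1.68037\ldots$. Elementary beta integrals give
$$\mathbb E[-\log(1-y)]=\mathsf h,\qquad \mathbb E[-\log s]=\tfrac25\mathsf h-\tfrac4{25},\qquad \mathbb E[-\log(1-s)]=\tfrac35\mathsf h+\tfrac{32}{75},$$
$$\mathbb Es=\tfrac{23}{35},\qquad \mathbb EV=\tfrac67,\qquad \mathbb EV^2=\tfrac{143}{189}.$$
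Consequently,
$$4\Gamma\le-\tfrac35\mathsf h-\tfrac4{25}+\tfrac{23}{35}\cdot\tfrac67+\tfrac{143}{189}\Big(\tfrac35\mathsf h+\tfrac{32}{75}-\tfrac{23}{35}\Big)<-0.016.$$
Together with (23) and (24), this proves Theorem 3. ∎
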